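\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\UT}{\mathsf T}
\newcommand{\op}{\mathsf{op}}
\newcommand{\fr}{\mathsf{Fr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}

\title{Structured Sensing Matrices Behave Like Haar Matrices for Every Algorithm,\\ up to a Sharp Logarithmic Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for phase retrieval are observed to perform identically with Haar distributed sensing matrices and with randomly permuted Hadamard or cosine matrices. Existing proofs of this concern particular families of iterations, run for a fixed number of steps. We show that the phenomenon does not depend on the algorithm, and we determine how long it lasts. Take any delocalized $m\times m$ orthogonal matrix and permute its rows and columns at random. Let an arbitrary adaptive algorithm make up to $c\log m$ centered matrix--vector products at a fixed, noisy precision. Then every event that is exponentially unlikely for a Haar matrix is unlikely for the structured matrix, and conversely. With $C\log m$ products this fails for every orthogonal matrix. In exact arithmetic, we prove the state evolution of non-linear approximate message passing for $c\log m$ iterations, with polynomially small error, for deterministic signals and sensing matrices whose only randomness is the choice of columns.
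\end{abstract}

\tableofcontents

\section{Introduction}
Phase retrieval is the problem of estimating $x\in\R^n$ from the $m$ magnitudes
\[
y_i=|(Ax)_i|,
\]
where $A$ is a known $m\times n$ matrix. When $A$ consists of $n$ columns of a Haar distributed orthogonal matrix, the performance of iterative algorithms can be computed exactly in high dimensions \cite{MP,RSF,SRF}. The reason is that a Haar matrix remains Haar on the subspace that an algorithm has not yet explored, so Bolthausen's conditioning technique \cite{Bol} applies. Matrices used in practice are built from a fixed fast transform and have no such property. Nevertheless, experiments find that they follow the same predictions \cite{DT,MLKZ}.

Dudeja and Bakhshizadeh \cite{DB} proved this for linearized approximate message passing (AMP), a sub-sampled Hadamard--Walsh matrix and a Gaussian signal. They asked about non-linear algorithms, other transforms and other signals, and they noted that the theory covers only $O(1)$ iterations. Later work treats non-linear entrywise iterations on many structured ensembles \cite{DLS,DSL,WZF,GJKP}, again for a fixed number of iterations. Two basic questions remain. Which algorithms see a structured matrix as a Haar matrix? And for how many steps?

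\textbf{Our Contribution:} Theorem \ref{thm:main} answers both questions for algorithms that use the matrix through noisy, finite-precision products. Universality holds for \emph{every} such algorithm for $c\log m$ steps. No separability, continuity or efficiency is assumed, and the order $\log m$ cannot be improved. A permuted matrix contains $O(m\log m)$ random bits and each product reveals $O(m)$ bits, so up to a constant factor the matrix imitates a Haar matrix until its randomness is exhausted. Theorem \ref{thm:amp} concerns exact arithmetic in the sensing model of \cite{DB}. It proves the state evolution of non-linear AMP for $c\log m$ iterations, for every delocalized transform and every bounded, centered, deterministic signal.

\subsection{Setup}
\subsubsection{Sensing Model}
An $m\times m$ orthogonal matrix $U$ is \emph{$c$-delocalized} if
\[
\|U\|_\infty:=\max_{i,j}|U_{ij}|\le m^{-1/2+c}.
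\]
The Hadamard--Walsh, discrete cosine, sine and Hartley matrices have this property for every $c>0$ and all large $m$. We regard $U$ as deterministic. Let $P,P_1,P_2$ be independent uniform permutation matrices, and let $S$ consist of the first $n$ columns of $I_m$. We use three models.
\begin{enumerate}
\item The \emph{permuted model} is $V=P_1UP_2$.
\item The \emph{Haar model} is a uniformly random orthogonal matrix $O$.
\item The \emph{sub-sampled model} of \cite{DB} is $A=UPS$. Up to the order of its rows, it is $VS$. We put $\kappa=n/m$.
\end{enumerate}
To treat a matrix and its transpose together, put $N=2m$ and
\[
M_V=\begin{bmatrix}0&V\\V^\UT&0\end{bmatrix},\qquad M=M_U .
\]
We call the elements of $[N]$ \emph{sites}. The two halves $I_+=[m]$ and $I_-=[N]\setminus[m]$ are the \emph{sides}. The orthogonal projection $\Pi$ on $\R^N$ subtracts from each side its average.

\subsubsection{Algorithms}
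\paragraph{Arbitrary algorithms} An \emph{oracle} is specified by finite sets $\mathcal X\subset\R$ and $\mathcal Y$, a noise level $\sigma>0$, and probabilities $q(a|z)>0$ on $a\in\mathcal Y$ for each $z\in\R$. We assume that each $\log q(a|\cdot)$ is $C^2$ with bounded first and second derivatives. An example is randomized rounding to a finite grid, $q(a|z)\propto e^{-(a-z)^2/2s^2}$. The grids can be as large and fine as we like, and $\sigma,s$ as small, but they do not depend on $m$.

In round $t=1,\dots,T$, the algorithm chooses a query $u^t\in\mathcal X^N$. It receives an answer $a^t\in\mathcal Y^N$ with conditionally independent entries
\begin{equation}\label{eq:oracle}
a^t_i\sim q(\,\cdot\,|z^t_i),\qquad z^t=M_V\Pi u^t+\sigma\xi^t,
\end{equation}
where the $\xi^t$ are independent standard Gaussian vectors. Thus each round provides one product with $V$ and one with $V^\UT$. The query is an arbitrary, possibly randomized, function of the earlier queries and answers. The list $(u^t,a^t)_{t\le T}$ is the \emph{transcript}. We write $\P_V$ for its law, averaged over $V$, and $\P_O$ for its law in the Haar model.

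Products with $VS$ are obtained by padding with zeros. The first query may be a digital image, so the acquisition of the measurements is covered together with any reconstruction procedure that follows it.

\paragraph{Non-linear AMP} In the sub-sampled model let $z=Ax$ and $y=|z|$. The iteration of \cite{SRF}, in the form considered in \cite{DB}, is
\begin{equation}\label{eq:amp}
\hat z^{t+1}=\big(\kappa^{-1}AA^\UT-I\big)H_t(y,\hat z^t),\qquad \hat x^{t}=A^\UT\hat z^{t},\qquad \hat z^0=\alpha_0z+\sigma_0g .
\end{equation}
Here $H_t:\R^2\to\R$ acts entrywise and $g$ is an independent standard Gaussian vector. Let $\mathsf Z,\mathsf N$ be independent standard Gaussian variables and put $\mathsf H_t=H_t(|\mathsf Z|,\alpha_t\mathsf Z+\sigma_t\mathsf N)$. The \emph{state evolution} is
\begin{equation}\label{eq:se}
\beta_t=\E[\mathsf Z\mathsf H_t],\qquad \alpha_{t+1}=(\kappa^{-1}-1)\beta_t,\qquad \sigma_{t+1}^2=(\kappa^{-1}-1)(\E\mathsf H_t^2-\beta_t^2).
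\end{equation}
The function $H_t$ is \emph{divergence-free} if $\E[\mathsf N\mathsf H_t]=0$.

\subsection{Notation}
\paragraph{Norms} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\op$ and $\|\cdot\|_\fr$ for the operator and Frobenius norms, and $\odot$ for the entrywise product. For a random $N\times N$ matrix $W$, let
\[
\varrho(W)=\Big(\frac1N\sum_i\max_jW_{ij}^2\Big)^{1/2},\qquad \rho(W)=\|\varrho(W)\|_{L^2}.
\]
Both are norms, and $\varrho(W)\le\min(\|W\|_\infty,N^{-1/2}\|W\|_\fr)$.

\paragraph{Fields} A field $w\in\R^{N\times T}$ has rows $w_i$, indexed by sites, and columns $w^t$, indexed by time. A pair of functions $f=(f_+,f_-)$ acts on fields row by row, with $f_\pm$ used on $I_\pm$. Given $\lambda\in(0,1)$, we put $|v|_*^2=\sum_t\lambda^{2t}(v^t)^2$ for $v\in\R^T$. For fields we put $\|w\|_*^2=N^{-1}\sum_i|w_i|_*^2$ and $\tn w^2=\E\|w\|_*^2$. A strictly lower triangular $T\times T$ matrix with entries bounded by $C$ has operator norm at most $C\lambda/(1-\lambda)$ for $|\cdot|_*$.

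\paragraph{Constants} Throughout, $m$ is sufficiently large. Each statement has its own small constant $c$. The letter $C$ denotes constants that depend only on the parameters declared fixed, and not on $c$ or $T$. We write $a\lesssim b$ for $a\le m^{Cc}b$. In particular, $\log m\lesssim1$, and $C^T\lesssim1$ when $T\le c\log m$. The standard Gaussian distribution function is $\Phi$.

\section{Main Results}
\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Fix an oracle. There is $c>0$ such that the following holds for all large $m$. Let $U$ be $c$-delocalized and let $T\le c\log m$. Then for every algorithm with $T$ rounds and every set $\mathcal E$ of transcripts,
\[
\P_V(\mathcal E)\le e^{m^{0.99}}\,\P_O(\mathcal E)+e^{-m^c},\qquad
\P_O(\mathcal E)\le e^{m^{0.99}}\,\P_V(\mathcal E)+e^{-m^c}.
\]
\item[(b)] Take $\mathcal X=\mathcal Y=\{\pm1\}$, $q(a|z)=(1+a\tanh z)/2$ and any $\sigma>0$. There is $C$ such that, for every sequence of orthogonal matrices $U$, some non-adaptive algorithm with $\lceil C\log m\rceil$ rounds and some sets $\mathcal E$ satisfy
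\[
\P_V(\mathcal E)\to1,\qquad \P_O(\mathcal E)\le e^{-m}.
\]
\end{enumerate}
\end{thm}

By part (a), any statement about the transcript that fails with probability at most $e^{-m^{0.995}}$ in the Haar model holds with high probability in the permuted model. This applies to performance guarantees and to impossibility results alike. By part (b), such a transfer principle cannot hold beyond the order $\log m$.

\begin{rem}
Some restrictions like those in \eqref{eq:oracle} are necessary. One exact product with a generic vector shows that $V$ belongs to a given finite set. For the Hadamard--Walsh matrix, the unbounded query $\sqrt m\,e_1$ returns a vector of signs, and the uncentered all-ones query returns a spike.
\end{rem}

\begin{thm}\label{thm:amp}
Fix $L\ge1$. There is $c>0$ such that the following holds for all large $m$. Consider the iteration \eqref{eq:amp} under these assumptions.
\begin{enumerate}
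\item $A=UPS$, where $U$ is $c$-delocalized and $1/L\le\kappa<1$.
\item The signal is deterministic, with $|x|^2=m$, $\|x\|_\infty\le L$ and $\sum_ix_i=0$.
\item Each $H_t$ is $L$-Lipschitz, odd in its second argument and divergence-free, and $|\alpha_t|,\sigma_t\le L$.
\end{enumerate}
Then for $1\le t\le c\log m$, each of the following has expected absolute value at most $m^{-c}$:
\[
\frac{\ip{\hat z^t}{z}}m-\alpha_t,\qquad
\frac{|\hat z^t|^2}m-\alpha_t^2-\sigma_t^2,\qquad
\frac{\ip{\hat x^t}{x}}m-\alpha_t,\qquad
\frac{|\hat x^t|^2}m-\alpha_t^2-(1-\kappa)\sigma_t^2 .
\]
\end{thm}

\section{Related Work}
\paragraph{Structured matrices} The closest results are those of Dudeja, Lu and Sen \cite{DLS,DSL} and of Wang, Zhong and Fan \cite{WZF}. They prove universality of entrywise iterations for delocalized matrices with random signs or signed permutations. Gorini, Jones, Kunisky and Pesenti \cite{GJKP} treat polynomial entrywise iterations on deterministic delocalized matrices, after removing the all-ones direction as we do with $\Pi$. These works allow more general spectra than ours. All of them use the moment method and keep the number of iterations fixed. We know of no earlier universality theorem for such ensembles with a growing number of non-linear iterations, or with arbitrary algorithms.

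\paragraph{Independent entries} Universality of AMP for independent entries goes back to \cite{BLM}. Han \cite{Han} gives non-asymptotic bounds for smooth entrywise iterations. Lovig, Wang and Fan \cite{LWF} cover several classes of non-separable Lipschitz maps at fixed time, and show that universality can fail when a query has a spike. Quantitative universality for rank-one quadratic sensing is studied in \cite{NLS}.

\paragraph{Growing numbers of iterations} For Gaussian and rotationally invariant matrices, conditioning gives finite-sample forms of the state evolution \cite{RV,LW,CR,Ree}. These arguments use the invariance of the matrix at every step.

\paragraph{Sources of the techniques} Alternating products are central in \cite{DB} and in the freeness results \cite{TCSV,AF}. The divergence-free form of an iteration comes from \cite{MP,RSF}, and general first-order methods are reduced to it in \cite{DSL}. Our Gaussian approximation follows Chatterjee's second order Poincar\'e inequality \cite{Cha} and the Malliavin--Stein interpolation \cite{NP}. The use of a self-improving estimate is modeled on local laws for random matrices \cite{EY}. We also use the method of types \cite{CT}.

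\section{Proof Overview}
The proofs rest on three propositions, each of which is used to prove the next. The first concerns products of $M$ with random diagonal matrices. These may depend on each other and on $M$ in any Lipschitz way.

\begin{defn}[Alternating product]\label{def:alt}
Let $\omega$ be a standard Gaussian vector of any finite dimension. Let $d_1,\dots,d_\ell$ be $m^c$-Lipschitz functions of $\omega$ with values in $[-1,1]^N$ and mean zero, and put $D_a=\Diag(d_a)$. An alternating product of length $\ell\ge1$ is
\[
W=MD_1MD_2\cdots MD_\ell B,
\]
where $B$ is deterministic and $\|B\|_\op\le1$. The alternating product of length $0$ is $M$.
\end{defn}

\begin{prop}\label{prop:alt}
There is $c>0$ such that, if $U$ is $c$-delocalized, every alternating product of length at most $c\log m$ satisfies $\rho(W)+\rho(W^\UT)\le m^{-1/3}$.
\end{prop}

Derivatives of an entrywise iteration are sums of such products. This leads to a quantitative state evolution for the deterministic matrix $M$.

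\begin{prop}\label{prop:se}
Fix $\lambda\in(0,1)$. There is $c>0$ such that the following holds if $U$ is $c$-delocalized and $T\le c\log m$. Let $f_\pm:\R^T\times\R^T\to\R^T$ be $C^2$ functions, and assume the following.
\begin{enumerate}
\item[(i)] $f_\pm^t(w,g)$ depends on $w$ only through $w^{<t}$, and $|f_\pm(w,g)-f_\pm(w',g)|_*\le\frac14|w-w'|_*$.
\item[(ii)] $f_\pm(0,0)$ and all first and second partial derivatives of $f_\pm$ are bounded by $m^c$.
\item[(iii)] There are centered Gaussian vectors $\mathsf W_\pm$, an independent standard Gaussian vector $\mathsf G$, and square integrable vectors $\mathsf R_\pm=R_\pm(\mathsf W_\pm,\mathsf G)$ with
\[
\E\mathsf R_\pm=0,\quad \E\mathsf R_\pm\mathsf W_\pm^\UT=0,\quad \E\mathsf R_\pm\mathsf R_\pm^\UT=\Cov(\mathsf W_\mp),\quad \E|f_\pm(\mathsf W_\pm,\mathsf G)-\mathsf R_\pm|^2\le\gamma^2 .
\]
\end{enumerate}
Let $g$ be a field of independent standard Gaussians, and define $w$ recursively by $w=Mf(w,g)$. Then for every $1$-Lipschitz $\varphi:\R^{2T}\to\R$ with $|\varphi(0)|\le1$, both
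\[
\frac1m\sum_{i\in I_\pm}\varphi(w_i,g_i)-\E\varphi(\mathsf W_\pm,\mathsf G)
\quad\text{and}\quad
\Big(\frac1m\sum_{i\in I_\pm}\varphi(w_i,g_i)^2\Big)^{1/2}-\|\varphi(\mathsf W_\pm,\mathsf G)\|_{L^2}
\]
have $L^2$ norm at most $8\lambda^{-T}\gamma+m^{-1/20}$.
\end{prop}

The third proposition returns to the oracle. The \emph{history} of site $i$ is $h_i=(u_i^t,a_i^t)_{t\le T}$, an element of $\mathcal H=(\mathcal X\times\mathcal Y)^T$. The \emph{type} $\nu=(\nu_+,\nu_-)$ of a transcript is the pair of empirical distributions of the histories on the two sides. A \emph{local policy} $Q$ is an algorithm that draws the $u_i^t$ independently from arbitrary kernels $Q^t_\pm(\,\cdot\,|h_i^{<t})$.

\begin{prop}\label{prop:local}
Fix an oracle. There is $c>0$ such that the following holds for $T\le c\log m$. For every local policy $Q$ there is a pair $\nu_Q$ of distributions on $\mathcal H$ such that, for every $c$-delocalized $U$,
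\[
\P_V\big(\|\nu-\nu_Q\|_1>m^{-1/30}\big)\le e^{-m^{3/4}} .
\]
\end{prop}

The limit $\nu_Q$ does not depend on $U$. To deduce Theorem \ref{thm:main}, we show that no algorithm can make a type much more likely than a suitable local policy does.

\paragraph{Outline of the Remaining Paper} Sections \ref{sec:main} and \ref{sec:amp} deduce the two theorems from the propositions. Section \ref{sec:tools} introduces the two main tools. Sections \ref{sec:alt}, \ref{sec:se} and \ref{sec:local} prove the propositions. The standard facts that we cite are stated in Appendix \ref{app:facts}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Proof of Part (a)}
Let $U,U'$ be $c$-delocalized, with permuted models $V,V'$. We will show that
\begin{equation}\label{eq:two}
\P_V(\mathcal E)\le\tfrac12e^{m^{0.99}}\P_{V'}(\mathcal E)+e^{-\sqrt m}.
\end{equation}
This suffices. The matrix $P_1OP_2$ is Haar, and by Fact \ref{fact:haar}, $O$ is $c$-delocalized except with probability $2m^2e^{-m^{2c}/2}$. Averaging \eqref{eq:two} over $U'=O$, or over $U=O$, on this event gives the two inequalities.

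\paragraph{Step 1: Factorization.} Let $p(a|z)=\E q(a|z+\sigma\mathsf Z)$. The probability of a transcript is a product of two factors. The first is $\prod_t\P(u^t|u^{<t},a^{<t})$, which is determined by the algorithm. The second is the likelihood
\[
L_V=\E_V\prod_{t,i}p\big(a_i^t\,\big|\,(M_V\Pi u^t)_i\big),
\]
which does not depend on the algorithm. Because of $P_1$ and $P_2$, the likelihood depends only on the type, and we write it as $L_V(\nu)$. Put $J=(m+1)^{2T|\mathcal H|}$. There are at most $J$ types, and $\log J\lesssim1$.

\paragraph{Step 2: Comparison with a local policy.} Fix a type $\nu$. Let $n_\pm(\cdot)$ count the sites of $I_\pm$ whose history has a given prefix, and put
\[
Y(\nu)=\prod_{t=1}^TY_t,\qquad Y_t=\prod_\pm\prod_{h^{<t},u}\frac{n_\pm(h^{<t},u)!}{\prod_an_\pm(h^{<t},u,a)!}.
\]
If a transcript is consistent with $\nu$ up to and including $u^t$, then exactly $Y_t$ answers $a^t$ keep it consistent. We sum the first factor of Step 1 over all transcripts of type $\nu$, in the order $a^T,u^T,a^{T-1},\dots$ Each sum over $u^t$ contributes at most $1$, so the total is at most $Y(\nu)$.

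Now let $Q(\nu)$ be the local policy with kernels $n_\pm(h^{<t},u)/n_\pm(h^{<t})$, defined arbitrarily when the denominator vanishes. For this policy, each sum over $u^t$ contributes at least $(m+1)^{-2|\mathcal H|}$, by Fact \ref{fact:types}. Hence every algorithm satisfies
\begin{equation}\label{eq:sandwich}
\P_V(\nu)\le L_V(\nu)Y(\nu)\le J\,\P_V^{Q(\nu)}(\nu).
\end{equation}
Call $\nu$ \emph{typical} if $\|\nu-\nu_{Q(\nu)}\|_1\le m^{-1/30}$. By \eqref{eq:sandwich} and Proposition \ref{prop:local}, the type produced by any algorithm is atypical with probability at most $J^2e^{-m^{3/4}}\le e^{-\sqrt m}$.

\paragraph{Step 3: Continuity.} Suppose that $\|\nu-\nu'\|_1\le\epsilon:=2m^{-1/30}$. Then there are transcripts of these two types that differ on at most $\epsilon m$ sites. The function $\log p(a|\cdot)$ is $C$-Lipschitz, and $|\log p(a|z)|\le C(1+|z|)$.

Fix any orthogonal matrix. Changing $u^t$ on $\epsilon m$ sites changes the product by at most $C\sqrt{\epsilon m}$ in $\ell_2$, hence by at most $Cm\sqrt\epsilon$ in $\ell_1$. The product has $\ell_2$ norm at most $C\sqrt m$, so changing $a^t$ on $\epsilon m$ sites changes the log-likelihood by at most $Cm\sqrt\epsilon$. These bounds are uniform in the matrix, so
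\[
|\log L_{V'}(\nu)-\log L_{V'}(\nu')|\le CTm\sqrt\epsilon .
\]
By Stirling's formula, $\log Y(\nu)$ is, up to an error $\lesssim1$, a signed sum of $\lesssim1$ terms $m\,s\log s$, where $s$ is the frequency of a prefix. The function $s\log s$ is $\frac12$-H\"older on $[0,1]$. Thus $|\log Y(\nu)-\log Y(\nu')|\lesssim m\sqrt\epsilon$.

\paragraph{Step 4: Conclusion.} Let $\nu$ be typical, and run $Q(\nu)$ with $V'$. By Proposition \ref{prop:local}, some type $\nu'$ within $m^{-1/30}$ of $\nu_{Q(\nu)}$ has probability at least $1/(2J)$. The two inequalities in \eqref{eq:sandwich} give
\[
L_{V'}(\nu')Y(\nu')\ge\frac1{2J},\qquad L_V(\nu)Y(\nu)\le J .
\]
Since $\|\nu-\nu'\|_1\le\epsilon$, Step 3 gives $\log(L_V(\nu)/L_{V'}(\nu))\lesssim m^{1-1/60}$. For small $c$, this implies $L_V(\nu)\le\frac12e^{m^{0.99}}L_{V'}(\nu)$. Multiplying by the algorithm's factor and summing over the typical transcripts in $\mathcal E$ proves \eqref{eq:two}. \qed

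\subsection{Proof of Part (b)}
Let all queries consist of independent uniform signs. We use only the products with $V$. Write $\bar u^t\in\R^m$ for the centered query on $I_-$ and $a^t\in\{\pm1\}^m$ for the answer on $I_+$. The function $\psi(z)=\E\tanh(z+\sigma\mathsf Z)$ is odd, strictly increasing and $1$-Lipschitz. For an orthogonal matrix $V'$, put
\[
\Sigma(V')=\sum_{t\le T}\ip{a^t}{V'\bar u^t}.
\]

Given $V$, the variable $(V\bar u^t)_i$ is a Rademacher sum of variance $1-(V\mathbf 1)_i^2/m$. This variance is at least $1/2$ for all but two values of $i$. The Paley--Zygmund inequality therefore gives $\E[\Sigma(V)|V]\ge4bmT$, for some $b=b(\sigma)>0$. Given $V$, the $T$ summands are independent and bounded by $m$. Hence $\Sigma(V)\ge2bmT$ with probability tending to one. Also, a second moment bound on the Gram matrix shows that $\|[\bar u^1,\dots,\bar u^T]\|_\op\le2\sqrt m$ with probability tending to one.

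Let $\mathcal E$ be the event that this operator norm bound holds and that $\Sigma(V')\ge2bmT$ for some $V'$ in the support of $V$. We have shown that $\P_V(\mathcal E)\to1$.

In the Haar model, fix $V'$ and fix queries that obey the norm bound. The function
\[
\E[\Sigma(V')|O]=\sum_t\ip{\psi(O\bar u^t)}{V'\bar u^t}
\]
is $2m\sqrt T$-Lipschitz in $O$ for the Frobenius norm. It has mean zero on each component of the orthogonal group, because changing the signs of two rows preserves the component. By Fact \ref{fact:haar}, it exceeds $bmT$ with probability at most $e^{-b'mT}$, for some $b'=b'(\sigma)>0$. By Hoeffding's inequality, $\Sigma(V')$ exceeds its conditional mean by $bmT$ with probability at most $e^{-b^2mT/2}$. A union bound over at most $(m!)^2$ matrices $V'$ gives $\P_O(\mathcal E)\le e^{-m}$ when $C$ is large. \qed

\section{Proof of Theorem \ref{thm:amp}}\label{sec:amp}
\paragraph{Step 1: Rewriting the iteration.} Let $\bar x=PSx$, and let $b\in\{0,1\}^m$ be the diagonal of $PSS^\UT P^\UT$. Then $\kappa^{-1}AA^\UT-I=U\Diag(b/\kappa-1)U^\UT$, and $AA^\UT z=z$. Hence $\hat z^s=\alpha_sz+r^s$, where $r^0=\sigma_0g$ and
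\begin{equation}\label{eq:rewrite}
z=U\bar x,\qquad v^s=U^\UT\big[H_s(|z|,\alpha_sz+r^s)-\beta_sz\big],\qquad r^{s+1}=U\big[(b/\kappa-1)\odot v^s\big].
\end{equation}
Computing $z,v^0,r^1,\dots,r^t$ takes $T=2t+1$ multiplications by $M$, with the zero vector on the unused side.

We may assume $x_1\le\dots\le x_n$. For $0<p\le1$, let $k(p)$ be element number $\lceil mp\rceil$ of the list
\[
(x_1,1),\dots,(x_n,1),(0,0),\dots,(0,0)
\]
of length $m$. Extend $k$ to $\R$ by constants. Its supremum and total variation are at most $C$. We generate $P$ from the ranks of independent standard Gaussians $g'_i$, attached to the sites of $I_-$, so that $(\bar x_i,b_i)=k(\mathrm{rank}_i/m)$.

\paragraph{Step 2: The Gaussian limit.} Let $R_\pm$ be the entrywise functions that $U$ and $U^\UT$ multiply in \eqref{eq:rewrite}, with $(\bar x_i,b_i)$ replaced by $k(\Phi(g_i'))$. The rule $\Cov(\mathsf W_\mp)=\E\mathsf R_\pm\mathsf R_\pm^\UT$ recursively defines $\mathsf W_+=(\mathsf Z,\mathsf N^1,\mathsf N^2,\dots)$ and $\mathsf W_-=(\mathsf V^0,\mathsf V^1,\dots)$, where we omit zero coordinates.

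The pair $(\mathsf X,\mathsf B)=k(\Phi(g_i'))$ is independent of $\mathsf W_-$, and $\E\mathsf X=0$, $\E\mathsf X^2=1$, $\E\mathsf B=\kappa$. So $\mathsf R_-$ is centered and uncorrelated with $\mathsf W_-$. Moreover $\Var\mathsf Z=1$, each $\mathsf N^s$ is independent of $\mathsf Z$, and by induction $\Var\mathsf N^s=\sigma_s^2$.

The variable $\mathsf H_s-\beta_s\mathsf Z$ is centered, by oddness. It is uncorrelated with $\mathsf Z$, by \eqref{eq:se}. For $s=0$ it is independent of all $\mathsf N^j$. For $s\ge1$, each $\mathsf N^j$ is a multiple of $\mathsf N^s$ plus a variable independent of $(\mathsf Z,\mathsf N^s)$. So the divergence-free condition shows that $\mathsf H_s-\beta_s\mathsf Z$ is uncorrelated with $\mathsf N^j$. The three identities in Proposition \ref{prop:se}(iii) therefore hold.

\paragraph{Step 3: Smoothing.} Define $f$ from $R$ by three changes, for a small $\epsilon>0$. Mollify $k$ at scale $\epsilon$, obtaining $k_\epsilon$. Mollify $(a,a')\mapsto H_s(|a|,a')$ at scale $\epsilon$. Replace $v^s$ by $\chi(v^s)$, where $\chi$ is smooth, non-decreasing and $1$-Lipschitz, equals the identity on $[-\epsilon^{-1/4},\epsilon^{-1/4}]$, and satisfies $|\chi|\le2\epsilon^{-1/4}$ and $|\chi''|\le C$.

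The first derivatives of $f$ in $w$ are at most $C$, so (i) holds for some $\lambda=\lambda(L)$. Let $c_0\le1$ be the constant of Proposition \ref{prop:se} for this $\lambda$, and take $\epsilon=m^{-c_0/4}$. The other derivatives in (ii) are at most $C\epsilon^{-3}\le m^{c_0}$, and (iii) holds with $\gamma=C\sqrt\epsilon$. Proposition \ref{prop:se} thus describes the smoothed iteration with error $\epsilon'=C^T\sqrt\epsilon+m^{-1/20}$.

\paragraph{Step 4: Removing the smoothing.} We measure vectors in the norm $(m^{-1}\E|\cdot|^2)^{1/2}$. We have $\|\mathrm{rank}_i/m-\Phi(g_i')\|_{L^2}\le Cm^{-1/2}$, and $k$ has bounded variation. Hence $(\bar x,b)$ is within $C\sqrt\epsilon$ of $(\bar x_\epsilon,b_\epsilon):=k_\epsilon(\Phi(g'))$. Entrywise,
\[
\big|(b/\kappa-1)v-(b_\epsilon/\kappa-1)\chi(v)\big|\le C\epsilon^{-1/4}|b-b_\epsilon|+C(|v|-\epsilon^{-1/4})_+ .
\]
For the smoothed iterates, the last term has norm at most $C\epsilon'$, by Proposition \ref{prop:se} and a Gaussian tail bound. So the smoothed iterates satisfy each equation in \eqref{eq:rewrite} up to an error $C(\epsilon^{1/4}+\epsilon')$. The maps in \eqref{eq:rewrite} are $C$-Lipschitz in the iterates. The two iterations therefore differ by at most $C^T(\epsilon^{1/4}+\epsilon')$, which is at most $m^{-2c}$ for small $c$.

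By polarization, all inner products among $z$, $\hat z^t$ and $H=H_{t-1}(y,\hat z^{t-1})$, divided by $m$, are within $Cm^{-2c}$ in $L^1$ of their Gaussian values. This proves the first two claims. The third follows from $\ip{\hat x^t}x=\ip{\hat z^t}z$. For the fourth, \eqref{eq:amp} gives
\[
|\hat x^t|^2=\kappa(\kappa^{-1}-1)^2\big(\ip{\hat z^t}{H}+|H|^2\big).
\]
After division by $m$, the Gaussian value of the right side is $\kappa(\kappa^{-1}-1)^2(\alpha_t\beta_{t-1}+\E\mathsf H_{t-1}^2)$. By \eqref{eq:se}, this equals $\alpha_t^2+(1-\kappa)\sigma_t^2$. \qed

\section{Key Ideas for the Proof of Propositions \ref{prop:alt}--\ref{prop:local}}\label{sec:tools}
\subsection{Splitting an Alternating Product}
Let $\omega'$ be an independent copy of $\omega$, and put $\omega_\theta=\theta\omega+\sqrt{1-\theta^2}\,\omega'$. For a Lipschitz function $F$ and a vector field $u$, put
\[
\mathcal TF(\omega)=\int_0^1\E_{\omega'}\nabla F(\omega_\theta)\,d\theta,\qquad \dv u=\ip\omega u-\operatorname{tr}\nabla u .
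\]
We use the standard identities \cite[Chapter 2]{NP}
\begin{equation}\label{eq:ibp}
F-\E F=\dv\mathcal TF,\qquad G\dv u=\dv(Gu)+\ip u{\nabla G},\qquad \Cov(F,G)=\E\ip{\mathcal TF}{\nabla G},
\end{equation}
together with $\E\dv u=0$. At every point,
\begin{equation}\label{eq:Tbound}
|\mathcal TF|\le\mathrm{Lip}(F),\qquad \|\nabla\mathcal TF\|_\fr\le\mathrm{Lip}(F).
\end{equation}
For the second bound, note that the Jacobian of $\E_{\omega'}\nabla F(\omega_\theta)$ is $\theta(1-\theta^2)^{-1/2}\E_{\omega'}[\nabla F(\omega_\theta)\omega'^\UT]$. Bessel's inequality bounds the Frobenius norm of this expectation by $\mathrm{Lip}(F)$, and the prefactor has integral one.

\begin{lem}\label{lem:split}
Let $U$ be $c$-delocalized, and let $W$ be an alternating product of length $1\le\ell\le c\log m$. For $2\le a\le\ell$, write $W=MD_1Z_aD_aY_a$, and put $\Gamma^a_{lk}=\ip{\mathcal Td_{1,l}}{\nabla d_{a,k}}$. Then $\|\Gamma^a\|_\op\lesssim1$ and $\|\E\Gamma^a\|_\infty\le1$. Moreover,
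\[
W=W^\flat+W^\sharp,\qquad W^\sharp=\sum_{a=2}^\ell M(\Gamma^a\odot Z_a)Y_a,
\]
where $\E W^\flat=0$ and $\|W^\flat_{ij}\|_{L^{20}}\lesssim m^{-1/2}$ for all $i,j$.
\end{lem}
\begin{proof}
Apply \eqref{eq:Tbound} to $\ip v{d_1}$. This shows that, at every point and for every $v\in\R^N$,
\begin{equation}\label{eq:Tlin}
\Big|\sum_lv_l\mathcal Td_{1,l}\Big|+\Big\|\sum_lv_l\nabla\mathcal Td_{1,l}\Big\|_\fr\lesssim|v| .
\end{equation}
The bound on $\|\Gamma^a\|_\op$ follows. By \eqref{eq:ibp}, $\E\Gamma^a_{lk}=\E d_{1,l}d_{a,k}\in[-1,1]$.

Write $W=MD_1W'$. Substitute $d_{1,l}=\dv\mathcal Td_{1,l}$ in $W_{ij}=\sum_lM_{il}d_{1,l}W'_{lj}$, and use
\[
\nabla W'_{lj}=\sum_{a\ge2}\sum_k(Z_a)_{lk}(Y_a)_{kj}\nabla d_{a,k}.
\]
The product rule in \eqref{eq:ibp} gives the decomposition, with
\[
W^\flat_{ij}=\dv u,\qquad u=\sum_lM_{il}W'_{lj}\mathcal Td_{1,l}.
\]
The $j$-th column of $W'$ has norm at most $1$. Its Jacobian is $\sum_aZ_a\Diag(Y_ae_j)\nabla d_a$, which has Frobenius norm $\lesssim1$. Hence \eqref{eq:Tlin} gives $|u|+\|\nabla u\|_\fr\lesssim\|M\|_\infty\lesssim m^{-1/2}$. Fact \ref{fact:meyer} completes the proof.
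\end{proof}

\subsection{Smoothing a Local Policy}
A local policy is discrete, and its kernels are arbitrary. We will move the oracle's noise from the output to the input and then average out the discrete variables. The next lemma shows that what remains is a smooth function of Gaussian variables. It is proved in Appendix \ref{app:quantile}.

\begin{lem}\label{lem:quantile}
Let $p(u|\vartheta)$, $u\in\mathcal X$, be probabilities that depend on a vector $\vartheta$. Suppose that each $\log p(u|\cdot)$ is either identically $-\infty$, or is $C^2$ with first and second partial derivatives bounded by $C_0$. Define $F(\vartheta,g)$ by
\[
\sum_up(u|\vartheta)\,\Phi\Big(\frac{F-u}\sigma\Big)=\Phi(g).
\]
Then $|F-\sigma g|\le\max_{u\in\mathcal X}|u|$. The function $F$ is $C^2$, and its first and second partial derivatives are bounded in terms of $C_0$, $\mathcal X$ and $\sigma$ only.
\end{lem}

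\section{Proof of Proposition \ref{prop:alt}}\label{sec:alt}
Each use of Gaussian calculus costs a factor $m^{Cc}$, which we cannot afford at each of $\log m$ steps. We will therefore derive a recursion in which this factor multiplies only a source term and a quadratic term.

A \emph{subword} of $W$ is one of the products $MD_aM\cdots D_bM$ with $1\le a\le b\le\ell$, or $M$ itself. There are $\lesssim1$ subwords. We split each by Lemma \ref{lem:split}, with $M^\flat=M$ and $M^\sharp=0$. Let $\delta$ be the maximum of $\|X^\flat\|_\infty$ as $X$ ranges over $W$ and its subwords. Summing the $20$-th moments of all entries gives
\[
\|\delta\|_{L^2}\lesssim\epsilon:=m^{-2/5}.
\]
Put $\bar X=\E X$ for subwords of positive length, and put $\bar M=0$. Define
\[
\theta_r=\max\big\{N^{-1/2}\|\bar X\|_\fr+\rho(X-\bar X):\ X\text{ is a subword of length at most }r\big\}.
\]
Then $\theta_0\le\epsilon$, and $\rho(X)\le\theta_r$ for these subwords.

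Fix $r\ge1$. Let $\varrho_*$ be the maximum of $\varrho(X)$, and let $y_k$ be the maximum of $\max_j|X_{kj}|$, over the subwords $X$ of length less than $r$. The implicit constants below do not depend on $r$. Each subword is a Lipschitz function of $\omega$ in Frobenius norm, with constant $\lesssim1$. So $\varrho(X)$ has Lipschitz constant $\lesssim N^{-1/2}$, and Fact \ref{fact:gauss} gives
\begin{equation}\label{eq:L4}
\|\varrho_*\|_{L^4}\lesssim\theta_{r-1}+\epsilon .
\end{equation}

\paragraph{Step 1: The size of individual rows.} Let $X$ be a subword of length at most $r$, and write $X^\sharp=\sum_aM(\Gamma^a\odot Z_a)Y_a$. The rows of $\Gamma^a$ have norm $\lesssim1$. So for every matrix $Z$,
\begin{equation}\label{eq:schur}
\|\Gamma^a\odot Z\|_\fr\lesssim\sqrt N\varrho(Z).
\end{equation}
Together with Schur's inequality $\|\Gamma\odot Z\|_\op\le\|\Gamma\|_\op\|Z\|_\op$, this gives
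\begin{equation}\label{eq:sharp}
\|X^\sharp\|_\fr\lesssim\sqrt N\varrho_*,\qquad\|X^\sharp\|_\op\lesssim1 .
\end{equation}
Now substitute $Z_a=Z_a^\flat+Z_a^\sharp$ in $X^\sharp$. By \eqref{eq:schur}, the terms containing $Z_a^\flat$ have Frobenius norm $\lesssim\sqrt N\delta$. For the other terms, two applications of the Cauchy--Schwarz inequality give
\[
\big|\big(M(\Gamma^a\odot Z_a^\sharp)Y_a\big)_{ij}\big|\le\|M\|_\infty\sum_k|(Y_a)_{kj}|\sum_l|\Gamma^a_{lk}(Z_a^\sharp)_{lk}|\lesssim m^{-1/2}\|Z_a^\sharp\|_\fr\lesssim\varrho_* .
\]
Hence there are random variables $o_k\ge0$ such that
\begin{equation}\label{eq:rows}
y_k\lesssim o_k+\varrho_*\quad\text{for all }k,\qquad\frac1N\sum_ko_k^2\lesssim\delta^2 .
\end{equation}

\paragraph{Step 2: Fluctuations.} Let $X$ be a subword of length between $1$ and $r$. Summing over the factorizations $X=X'D_aX''$, we have
\[
|\nabla X_{ij}|^2\lesssim\sum_a\sum_k(X'_{ik})^2(X''_{kj})^2\lesssim\delta^2+\sum_a\sum_k\big((X')^\sharp_{ik}\big)^2y_k^2 .
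\]
The right side does not depend on $j$. We average it over $i$ and insert \eqref{eq:rows}. For the term $o_k^2$ we use the operator norm bound in \eqref{eq:sharp}, and for the term $\varrho_*^2$ we use the Frobenius norm bound. The average is thus $\lesssim\delta^2+\varrho_*^4$. Applying Fact \ref{fact:gauss} to each row of $X$, and then \eqref{eq:L4}, gives
\begin{equation}\label{eq:fluct}
\rho(X-\bar X)\lesssim\epsilon+\theta_{r-1}^2 .
\end{equation}
This also holds for $X=M$.

\paragraph{Step 3: Means.} For $X$ as in Step 2, we have $\bar X=\sum_aM\,\E[(\Gamma^a\odot Z_a)Y_a]$. Dropping the index $a$, we write
\[
\E[(\Gamma\odot Z)Y]=(\E\Gamma\odot\bar Z)\,\E Y+\E[(\Gamma\odot(Z-\bar Z))Y]+\E[(\Gamma\odot\bar Z)(Y-\E Y)].
\]
We bound $N^{-1/2}\|\cdot\|_\fr$ of each term. Since $\|\E\Gamma\|_\infty\le1$, the first is at most $N^{-1/2}\|\bar Z\|_\fr$, with no loss. The second is $\lesssim\epsilon+\theta_{r-1}^2$, by \eqref{eq:schur} and \eqref{eq:fluct}.

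For the third term, let $v$ be a deterministic unit vector. Factorizing $Y$ as in Step 2 gives $|\nabla(Yv)_k|\lesssim y_k$, so $\Var((Yv)_k)\lesssim\E y_k^2$. The inner product of row $l$ of the third term with $v$ is therefore at most
\[
\Big(\sum_k\E\Gamma_{lk}^2\Big)^{1/2}\Big(\sum_k\bar Z_{lk}^2\Var((Yv)_k)\Big)^{1/2}\lesssim\Big(\sum_k\bar Z_{lk}^2\,\E y_k^2\Big)^{1/2}.
\]
Take the supremum over $v$, square, and average over $l$. The columns of $\bar Z$ have norm at most $1$. By \eqref{eq:rows}, the result is $\lesssim\E\delta^2+\theta_{r-1}^2\E\varrho_*^2$. So the third term is also $\lesssim\epsilon+\theta_{r-1}^2$.

\paragraph{Step 4: Conclusion.} The subwords $Z_a$ have distinct lengths, all less than $r$. Hence there is a single $K$, with $1\le K\lesssim1$, such that
\[
\theta_r\le\sum_{s<r}\theta_s+K(\epsilon+\theta_{r-1}^2),\qquad 1\le r\le\ell .
\]
For small $c$ we have $(2^{\ell+1}K)^2\epsilon\le1$. Induction then gives $\theta_r\le2^{r+1}K\epsilon\lesssim\epsilon$. Finally, apply Lemma \ref{lem:split} and \eqref{eq:schur} to $W$ itself. Both $\rho(W)$ and $\rho(W^\UT)$ are at most
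\[
\|\delta\|_{L^2}+N^{-1/2}\big(\E\|W^\sharp\|_\fr^2\big)^{1/2}\lesssim\epsilon+\theta_\ell\lesssim m^{-2/5}.
\]
For small $c$ this proves the proposition. \qed

\section{Proof of Proposition \ref{prop:se}}\label{sec:se}
Put $\eta=m^{-1/3}$, and write $f_i=f_\pm$ for $i\in I_\pm$.

\paragraph{Step 1: Exact centering.} Define an auxiliary iteration by
\[
\tilde w=M\tilde f(\tilde w,g),\qquad \tilde f_i(w,g)=f_i(w,g)-\E f_i(\tilde w_i,g_i)-\E[\partial_wf_i(\tilde w_i,g_i)]\,w .
\]
This is a recursive definition, because coordinate $t$ of $\tilde f_i$ involves only the law of $(\tilde w^{<t},g)$. Put $\xi=(\tilde w,g)$. By induction on $t$,
\begin{equation}\label{eq:centered}
\E\tilde w=0,\qquad\E\tilde f_i(\xi_i)=0,\qquad\E\,\partial_w\tilde f_i(\xi_i)=0 .
\end{equation}
Each $\tilde f_i$ is $\frac12$-Lipschitz in $w$ for $|\cdot|_*$. So $g\mapsto\xi$ has Euclidean Lipschitz constant $\lesssim1$. Consequently $\|\Cov\xi\|_\op$, every fixed moment of $|\xi_i|$, and $|\tilde f_i(0)|$ are all $\lesssim1$.

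\paragraph{Step 2: Derivatives.} Let $D^{ts}=\Diag(\partial_{w^s}\tilde f_i^t(\xi_i))$, and define
\[
G^{tt}=M,\qquad G^{ts}=\sum_{s\le r<t}MD^{tr}G^{rs}\quad(s<t).
\]
Differentiating the iteration once and twice gives
\[
\frac{\partial\tilde w_j^t}{\partial g_k^b}=\sum_{s\le t}G^{ts}_{jk}\,\partial_{g^b}f_k^s(\xi_k),\qquad
\nabla^2\tilde w_j^t=\sum_{s\le t}\sum_lG^{ts}_{jl}\,(\nabla\xi_l)^\UT\nabla^2f_l^s(\xi_l)\nabla\xi_l .
\]
Since $\|\nabla\xi\|_\op\lesssim1$, we have at every point and for every $v\in\R^N$,
\begin{equation}\label{eq:hess}
\Big|\sum_jv_j\frac{\partial\tilde w_j^t}{\partial g_k^b}\Big|+\Big\|\sum_jv_j\nabla^2\tilde w_j^t\Big\|_\op\lesssim\max_{s,l}|(v^\UT G^{ts})_l| .
\end{equation}
The matrix $G^{ts}$ is a sum of at most $2^T$ products, indexed by decreasing sequences of times. The diagonal of $\lambda^{t-s}D^{ts}$ lies in $[-1,1]^N$, has mean zero, and has Lipschitz constant $\lesssim1$. So each product is $\lambda^{s-t}$ times an alternating product. Proposition \ref{prop:alt} gives
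\begin{equation}\label{eq:eta}
\frac1N\sum_i\eta_i^2\lesssim\eta^2,\qquad\text{where }\eta_i=\Big\|\max_{t,s,j}|G^{ts}_{ij}|\Big\|_{L^2}.
\end{equation}

We need one more consequence of Proposition \ref{prop:alt}. Let $B$ be deterministic with $\|B\|_\op\le1$. Let $D=\Diag(d)$, where $d$ is a function of $g$ and of further independent Gaussians. Suppose that its entries and its Lipschitz constant are $\lesssim1$, and that $|\E d_j|\lesssim\sqrt{\eta_j}$. Then
\begin{equation}\label{eq:BDG}
\rho(B^\UT DG^{ts})\lesssim\sqrt\eta .
\end{equation}
Indeed, the part with $D-\E D$ is a sum of multiples of transposed alternating products. The part with $\E D$ has Frobenius norm $\lesssim|\E d|\lesssim\sqrt{N\eta}$.

\paragraph{Step 3: Interpolation.} Let $\zeta=(\zeta^w,\zeta^g)$ be a centered Gaussian field independent of everything else. We take $\Cov\zeta^w=\Cov\tilde w$, and we take $\zeta^g$ standard and independent of $\zeta^w$. Put $\xi^\tau=\sqrt\tau\,\xi+\sqrt{1-\tau}\,\zeta$.

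A coordinate of $\xi$ is a pair $ja$, where $j$ is a site and $a$ is either a $w$-index or a $g$-index. Define $g_\theta$ as in Section \ref{sec:tools}. If $a$ and $b$ are of different kinds, let $\Delta_{ja,kb}=\ip{\nabla\xi_{ja}(g_\theta)}{\nabla\xi_{kb}(g)}$. If they are of the same kind, let $\Delta_{ja,kb}$ be this inner product minus its expectation. Thus $\Delta$ vanishes on two $g$-indices. Let $\Psi$ be a $C^2$ function whose second derivatives grow at most linearly. By \eqref{eq:ibp} and Gaussian integration by parts in $\zeta$,
\begin{equation}\label{eq:interp}
\frac d{d\tau}\E\Psi(\xi^\tau)=\frac12\int_0^1\sum_{ja,kb}\E\big[\Delta_{ja,kb}\,\partial_{ja}\partial_{kb}\Psi(\xi^\tau)\big]\,d\theta .
\end{equation}

\paragraph{Step 4: One site.} We have
\begin{equation}\label{eq:diag}
\|\Delta_{ia,ib}\|_{L^2}\lesssim\eta_i .
\end{equation}
For indices of different kinds this is \eqref{eq:hess}. For two $w$-indices it follows from \eqref{eq:hess} and the Poincar\'e inequality. Let $\varphi$ have Lipschitz constant $\lesssim1$. Mollify it at scale $\sqrt{\eta_i}$ and apply \eqref{eq:interp}. This gives
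\begin{equation}\label{eq:site}
|\E\varphi(\xi_i^\tau)-\E\varphi(\zeta_i)|\lesssim\sqrt{\eta_i},\qquad0\le\tau\le1 .
\end{equation}
If $|\varphi(0)|\le1$, the same argument and the moment bounds of Step 1 give \eqref{eq:site} for $\varphi^2$. In particular, \eqref{eq:centered} and \eqref{eq:site} imply
\begin{equation}\label{eq:almost}
|\E\tilde f_i(\xi_i^\tau)|+\|\E\,\partial_w\tilde f_i(\xi_i^\tau)\|_\fr\lesssim\sqrt{\eta_i},\qquad 0\le\tau\le1 .
\end{equation}

\paragraph{Step 5: All covariances.} Fix times $t,s$ and a matrix $B$ with $\|B\|_\op\le1$. Put $\Psi(\xi)=\sum_{j,k}B_{jk}\tilde f_j^t(\xi_j)\tilde f_k^s(\xi_k)$. We claim that
\begin{equation}\label{eq:quad}
|\E\Psi(\xi)-\E\Psi(\zeta)|\lesssim N\sqrt\eta .
\end{equation}
Consider the terms of \eqref{eq:interp} in which both derivatives fall on the same factor. Up to symmetry, they have the form $\sum_j\E[\Delta_{ja,jb}\,\partial_a\partial_b\tilde f_j^t\,(B\tilde f^s)_j]$. By Cauchy--Schwarz, \eqref{eq:eta} and \eqref{eq:diag}, they are $\lesssim N\eta$. Up to symmetry, the other terms have the form
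\[
\Sigma=\sum_{j,k}B_{jk}\E[\Delta_{ja,kb}\,d_jd'_k],\qquad d_j=\partial_a\tilde f_j^t(\xi_j^\tau),\quad d'_k=\partial_b\tilde f_k^s(\xi_k^\tau),
\]
where $a$ is a $w$-index. By \eqref{eq:almost}, the bound \eqref{eq:BDG} applies to $D=\Diag(d)$.

If $b$ is a $g$-index, sum over $j$ first and use \eqref{eq:hess} with $v_j=B_{jk}d_j$. This gives
\[
|\Sigma|\lesssim\sum_k\E\max_{r,l}|(B^\UT DG^{ar})_{kl}|\lesssim N\sqrt\eta .
\]

If $b$ is a $w$-index, each expectation in $\Sigma$ is a covariance. We apply the covariance identity in \eqref{eq:ibp} on the Gaussian space that generates $g$, $g_\theta$ and $\zeta$. One derivative falls on $\nabla\tilde w_j^a$ or $\nabla\tilde w_k^b$, and the other falls on $d_j$ or $d'_k$. Up to exchanging the roles of $j$ and $k$, we obtain averages of
\[
\sum_j\nabla^2\tilde w_j^a\Big[\sum_kB_{jk}d_k'\nabla\tilde w_k^b,\ p_j\Big]
\qquad\text{and}\qquad
\sum_k\Big(\sum_jB_{jk}d_j\nabla^2\tilde w_j^a\Big)\big[\nabla\tilde w_k^b,\ p'_k\big].
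\]
Here $p_j$ and $p_k'$ are the images of $\nabla d_j$ and $\nabla d_k'$ under linear contractions, so their norms are $\lesssim1$. The factors are evaluated at different, jointly Gaussian points, each with the standard law. The bounds \eqref{eq:eta} and \eqref{eq:BDG} allow this.

In the first expression, the inner sum has norm $\lesssim1$. So its expected absolute value is $\lesssim\sum_j\eta_j\lesssim N\eta$. By \eqref{eq:hess} and \eqref{eq:BDG}, that of the second expression is $\lesssim N\sqrt\eta$. This proves \eqref{eq:quad}.

\paragraph{Step 6: Contraction.} For random fields $X,X'$, consider the centered Gaussian fields with the same second moment matrices. Let $\mathsf d(X,X')$ be their $2$-Wasserstein distance for the norm $\|\cdot\|_*$. By duality, \eqref{eq:quad} says that the second moment matrices of $\tilde f(\xi)$ and $\tilde f(\zeta)$ differ by $\lesssim N\sqrt\eta$ in trace norm. So Fact \ref{fact:bures} gives
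\begin{equation}\label{eq:bures}
\mathsf d(\tilde f(\xi),\tilde f(\zeta))\lesssim\eta^{1/4}.
\end{equation}
Let $\zeta^*$ be a field with independent rows, distributed as $\mathsf W_\pm$ on $I_\pm$. Choose it jointly Gaussian with $\zeta^w$, with the pair independent of $\zeta^g$, so that $\mathsf d_0:=\mathsf d(\zeta^w,\zeta^*)=\tn{\zeta^w-\zeta^*}$. Put $R^*=R(\zeta^*,\zeta^g)$. Assumptions (i) and (iii) give
\begin{equation}\label{eq:contract}
\tn{f(\zeta)-R^*}\le\mathsf d_0/4+\gamma .
\end{equation}
Let $\mathcal P$ act on each entry as the orthogonal projection in $L^2$ that removes affine functions of $(\zeta^w,\zeta^*)$. By (iii), $\mathcal PR^*=R^*$. Gaussian integration by parts gives
\[
\mathcal Pf_i(\zeta_i)=\mathcal P\tilde f_i(\zeta_i)=\tilde f_i(\zeta_i)-\E\tilde f_i(\zeta_i)-\E[\partial_w\tilde f_i(\zeta_i)]\zeta_i^w .
\]
Hence \eqref{eq:almost} gives
\begin{equation}\label{eq:proj}
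\tn{\tilde f(\zeta)-\mathcal Pf(\zeta)}\lesssim\sqrt\eta .
\end{equation}
By (iii) and the orthogonality of $U$, the field $MR^*$ has the same covariance as $\zeta^*$. Also $M\tilde f(\xi)=\tilde w$ has the same covariance as $\zeta^w$. Since $M$ is an isometry, $\mathsf d_0=\mathsf d(\tilde f(\xi),R^*)$. Thus, for some $K\lesssim1$,
\[
\mathsf d_0\le\mathsf d(\tilde f(\xi),\tilde f(\zeta))+\tn{\tilde f(\zeta)-\mathcal Pf(\zeta)}+\tn{\mathcal P(f(\zeta)-R^*)}\le K\eta^{1/4}+\mathsf d_0/4+\gamma .
\]
It follows that $\mathsf d_0\le2\gamma+2K\eta^{1/4}$.

\paragraph{Step 7: Conclusion.} The function $f_i-\tilde f_i$ is affine in $w$ and does not depend on $g$. So its $L^2$ norm is the same at $\xi_i$ and at $\zeta_i$. By \eqref{eq:contract} and \eqref{eq:proj}, after enlarging $K$,
\[
\tn{f(\xi)-\tilde f(\xi)}\le\tn{(1-\mathcal P)(f(\zeta)-R^*)}+\tn{\mathcal Pf(\zeta)-\tilde f(\zeta)}\le2\gamma+K\eta^{1/4}.
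\]
Subtracting the two iterations and using (i) gives $\tn{w-\tilde w}\le3\gamma+2K\eta^{1/4}$.

Consider the two empirical quantities in the proposition. Replacing $w$ by $\tilde w$ changes them by at most $\sqrt2\lambda^{-T}\tn{w-\tilde w}$ in $L^2$. They are then Lipschitz functions of $g$ with constant $\lesssim m^{-1/2}$. By the Poincar\'e inequality, replacing the averages of $\varphi$ and $\varphi^2$ by their expectations costs $\lesssim m^{-1/2}$. By \eqref{eq:site}, replacing $\xi$ by $\zeta$ costs $\lesssim\eta^{1/4}$. Finally, replacing $\zeta^w$ by $\zeta^*$ costs at most $\sqrt2\lambda^{-T}\mathsf d_0$. Since $\eta^{1/4}=m^{-1/12}$, the total is at most $8\lambda^{-T}\gamma+m^{-1/20}$ for small $c$. \qed

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}
For a local policy, the permutations only relabel the sites. We may therefore take $V=U$.

\paragraph{Step 1: Moving the noise.} Let $\xi^t,\tilde\xi^t$ be independent standard Gaussian vectors. We realize \eqref{eq:oracle} as
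\[
s^t=u^t+\sigma\xi^t,\qquad z^t=M\Pi s^t+e^t,\qquad e^t=\sigma M(I-\Pi)\tilde\xi^t .
\]
This is valid because $M(\Pi\xi^t+(I-\Pi)\tilde\xi^t)$ is a standard Gaussian vector. Note that $\E|e^t|^2=2\sigma^2$.

\paragraph{Step 2: Averaging out the histories.} Given $\tilde\xi$, the vector $z^t$ is a function of $s^t$. So the joint density of $s$ and the histories is a product over sites. Given $(s,\tilde\xi)$, the histories are therefore independent, with laws
\[
\pi_\pm(h|s_i,z_i)\propto\prod_tQ_\pm^t(u^t|h^{<t})\,\exp\Big(\frac{2s_i^tu^t-(u^t)^2}{2\sigma^2}\Big)\,q(a^t|z_i^t).
\]
In the same way, given $(s^{<t},\tilde\xi)$, the $u_i^t$ are independent. Their laws $p^t_\pm(u|s_i^{<t},z_i^{<t})$ are ratios of non-negative combinations of such weights, with the product taken over times before $t$.

The logarithm of each non-zero weight has first and second partial derivatives in $(s_i,z_i)$ bounded by $C$. The gradient of the logarithm of a sum of weights is a weighted mean of these gradients. Its Hessian is a weighted mean of the Hessians plus a weighted covariance of the gradients. Thus the hypothesis of Lemma \ref{lem:quantile} holds, with a constant that does not depend on $Q$ or $T$. The same argument shows that $\pi_\pm(h|\cdot)$ has bounded partial derivatives.

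Let $F^t_\pm$ be the functions given by Lemma \ref{lem:quantile}. They are the quantile transforms of the conditional laws of $s_i^t$. So $(s,z)$ has the law of the solution of
\begin{equation}\label{eq:smooth}
s_i^t=F_\pm^t(s_i^{<t},z_i^{<t},g_i^t),\qquad z=M\Pi s+e,
\end{equation}
where $g$ is a standard Gaussian field independent of $\tilde\xi$. Choose $\lambda$, depending only on the oracle, so that $F_\pm$ is $\frac1{10}$-Lipschitz for $|\cdot|_*$ in each of $s$ and $z$. Then $(g,\tilde\xi)\mapsto(s,z)$ has Lipschitz constant $\lesssim1$.

\paragraph{Step 3: Divergence-free form.} We define functions $\mathsf S_\pm,\mathsf Z_\pm,f_\pm$ of $(w,g)\in\R^{2T}$ by
\[
\mathsf S_\pm=F_\pm(\mathsf S_\pm,\mathsf Z_\pm,g),\qquad f_\pm=\mathsf S_\pm-\mu_\pm-\beta_\pm w,\qquad\mathsf Z_\pm=w+\beta_\mp f_\pm .
\]
The vectors $\mu_\pm$, the strictly lower triangular matrices $\beta_\pm$, and the centered Gaussian vectors $\mathsf W_\pm$ are given by
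\[
\mu_\pm=\E\,\mathsf S_\pm,\qquad\beta_\pm=\E\,\partial_w\mathsf S_\pm,\qquad\Cov(\mathsf W_\mp)=\E f_\pm f_\pm^\UT,
\]
with the functions evaluated at $(\mathsf W_\pm,\mathsf G)$. At time $t$ we define first $\mathsf S^t$, then $\mu^t$ and row $t$ of $\beta$, then $f^t$, $\mathsf W^t$ and $\mathsf Z^t$. None of these depends on $U$.

We claim that $\partial_w\mathsf S_\pm$ has operator norm at most $1/8$ for $|\cdot|_*$. Suppose this holds up to time $t-1$. Then up to that time, $\beta$, $\partial_wf$ and $\partial_w\mathsf Z$ have norms at most $1/8$, $1/4$ and $33/32$. So up to time $t$, the norm of $\partial_w\mathsf S$ is at most $\frac1{10}(\frac18+\frac{33}{32})<\frac18$. This proves the claim and Proposition \ref{prop:se}(i).

The equation
\[
\mathsf S_\pm=F_\pm\big(\mathsf S_\pm,\ w+\beta_\mp(\mathsf S_\pm-\mu_\pm-\beta_\pm w),\ g\big)
\]
is a $\frac12$-contraction in $\mathsf S_\pm$ for $|\cdot|_*$. Differentiating it twice bounds all first and second derivatives by $C^T$. Also $|\mathsf S^t_\pm-\sigma g^t|\le C$. So (ii) holds for small $c$. By Gaussian integration by parts, (iii) holds with $R=f$ and $\gamma=0$.

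\paragraph{Step 4: Conclusion.} Let $w=Mf(w,g)$, $\hat s=\mathsf S(w,g)$ and $\hat z=\mathsf Z(w,g)$. Then $\hat s=F(\hat s,\hat z,g)$. Since $M^2=I$, we have $Mw=f(w,g)$. As $M$ exchanges the two sides, it follows that $M(\hat s-\mu)=\hat z$. Since $\Pi\mu=0$,
\[
\hat z-(M\Pi\hat s+e)=M(I-\Pi)(\hat s-\mu)-e .
\]
The entries of $(I-\Pi)(\hat s-\mu)$ are the averages of $\hat s-\mu$ over each side. By Proposition \ref{prop:se}, the right side has $\tn\cdot$ norm $\lesssim m^{-1/20}$. Thus $(\hat s,\hat z)$ solves \eqref{eq:smooth} up to this error, and the choice of $\lambda$ gives
\[
\tn{s-\hat s}+\tn{z-\hat z}\lesssim m^{-1/20}.
\]
Define $\nu_{Q,\pm}(h)=\E\,\pi_\pm(h|\mathsf S_\pm,\mathsf Z_\pm)$, evaluated at $(\mathsf W_\pm,\mathsf G)$. Put $\bar\nu_\pm(h)=m^{-1}\sum_{i\in I_\pm}\pi_\pm(h|s_i,z_i)$. The last display and Proposition \ref{prop:se} give $|\E\bar\nu_\pm(h)-\nu_{Q,\pm}(h)|\lesssim m^{-1/20}$.

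The variable $\bar\nu_\pm(h)$ is a Lipschitz function of $(g,\tilde\xi)$ with constant $\lesssim m^{-1/2}$. Given $(s,\tilde\xi)$, the frequency $\nu_\pm(h)$ is an average of $m$ independent indicators, with mean $\bar\nu_\pm(h)$. Fact \ref{fact:gauss} and Hoeffding's inequality give
\[
\P\big(|\nu_\pm(h)-\E\bar\nu_\pm(h)|>r\big)\le4e^{-mr^2/K}
\]
for some $K\lesssim1$. Take $r=m^{-1/30}/(4|\mathcal H|)$ and a union bound over the $2|\mathcal H|\lesssim1$ coordinates. For small $c$ this proves the proposition. \qed

\section{Conclusion and Future Work}
Seen through noisy products of fixed precision, a randomly permuted delocalized orthogonal matrix behaves like a Haar matrix for $\Theta(\log m)$ steps of any algorithm. The two hypotheses on the matrix play separate roles. The permutations reduce an arbitrary algorithm to an entrywise one. Delocalization makes entrywise iterations Gaussian, and this part needs no randomness in the matrix.

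\paragraph{Uninformative initialization} Our constant $c$ is small. Theorem \ref{thm:amp} therefore need not reach the time, also of order $\log m$, at which AMP escapes from a random starting point.

\paragraph{Longer times for restricted algorithms} The test in Theorem \ref{thm:main}(b) searches over all pairs of permutations. Efficient algorithms, or algorithms with little memory, may remain universal for much longer.

\paragraph{Other ensembles} We have treated real matrices only. Coded diffraction patterns are complex and contain no permutation, so Section \ref{sec:main} does not apply to them.

\begin{thebibliography}{99}
\bibitem{AF} G. Anderson and B. Farrell. Asymptotically liberating sequences of random unitary matrices. \emph{Adv. Math.}, 2014.
\bibitem{BLM} M. Bayati, M. Lelarge and A. Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.}, 2015.
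\bibitem{BJL} R. Bhatia, T. Jain and Y. Lim. On the Bures--Wasserstein distance between positive definite matrices. \emph{Expo. Math.}, 2019.
\bibitem{Bol} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 2014.
\bibitem{CR} C. Cademartori and C. Rush. A non-asymptotic analysis of generalized vector approximate message passing algorithms with rotationally invariant designs. \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem{Cha} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 2009.
\bibitem{CT} T. Cover and J. Thomas. \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{DT} D. Donoho and J. Tanner. Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing. \emph{Phil. Trans. R. Soc. A}, 2009.
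\bibitem{DB} R. Dudeja and M. Bakhshizadeh. Universality of linearized message passing for phase retrieval with structured sensing matrices. arXiv:2008.10503.
\bibitem{DLS} R. Dudeja, Y. M. Lu and S. Sen. Universality of approximate message passing with semi-random matrices. arXiv:2204.04281.
\bibitem{DSL} R. Dudeja, S. Sen and Y. M. Lu. Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753.
\bibitem{EY} L. Erd\H{o}s and H.-T. Yau. \emph{A Dynamical Approach to Random Matrix Theory}. AMS, 2017.
\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky and L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729.
\bibitem{Han} Q. Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061.
\bibitem{LW} G. Li and Y. Wei. A non-asymptotic framework for approximate message passing in spiked models. Preprint, 2022.
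\bibitem{LWF} M. Lovig, T. Wang and Z. Fan. On universality of non-separable approximate message passing algorithms. arXiv:2506.23010.
\bibitem{MP} J. Ma and L. Ping. Orthogonal AMP. \emph{IEEE Access}, 2017.
\bibitem{MLKZ} A. Maillard, B. Loureiro, F. Krzakala and L. Zdeborov\'a. Phase retrieval in high dimensions: statistical and computational phase transitions. \emph{NeurIPS}, 2020.
\bibitem{Mec} E. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge, 2019.
\bibitem{NLS} D. T. Nguyen, Y. M. Lu and S. Sen. Quantitative universality of approximate message passing for rank-one quadratic sensing. arXiv:2610.05327.
\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge, 2012.
\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 1986.
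\bibitem{PS} R. Powers and E. St{\o}rmer. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.}, 1970.
\bibitem{RSF} S. Rangan, P. Schniter and A. Fletcher. Vector approximate message passing. \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{Ree} G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.
\bibitem{RV} C. Rush and R. Venkataramanan. Finite sample analysis of approximate message passing algorithms. \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{SRF} P. Schniter, S. Rangan and A. Fletcher. Vector approximate message passing for the generalized linear model. \emph{Asilomar Conference}, 2016.
\bibitem{TCSV} A. Tulino, G. Caire, S. Shamai and S. Verd\'u. Capacity of channels with frequency-selective and time-selective fading. \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan. Universality of approximate message passing algorithms and tensor networks. arXiv:2206.13037.
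\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:quantile}}\label{app:quantile}
Let $u_*=\max_{u\in\mathcal X}|u|$. Monotonicity of $\Phi$ gives $|F-\sigma g|\le u_*$, and the implicit function theorem shows that $F$ is $C^2$. By reflection, it suffices to bound the derivatives for $g\ge0$. Put $\Lambda_0=-\log(1-\Phi)$ and
\[
\Lambda(s,\vartheta)=-\log\sum_u\exp\Big(\log p(u|\vartheta)-\Lambda_0\Big(\frac{s-u}\sigma\Big)\Big),
\]
so that $\Lambda(F,\vartheta)=\Lambda_0(g)$. The standard bounds on the Gaussian hazard rate give $0<\Lambda_0''<1$. They also show that $\Lambda_0'(r)$ is comparable to $1+\max(r,0)$ for $r\ge-2u_*/\sigma$.

At $s=F$, all the arguments $(s-u)/\sigma$ lie within $2u_*/\sigma$ of $g$. The first derivatives of $-\Lambda$ are weighted means of the derivatives of the exponents. Hence $\partial_s\Lambda$ is comparable to $1+g$, and the partial derivatives in $\vartheta$ are bounded. Each second derivative of $-\Lambda$ is a weighted mean of second derivatives of the exponents, plus a weighted covariance of their first derivatives. Those first derivatives differ by a bounded amount as $u$ varies. So all second partial derivatives of $\Lambda$ are bounded.

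Differentiating $\Lambda(F,\vartheta)=\Lambda_0(g)$ gives $\partial_gF=\Lambda_0'(g)/\partial_s\Lambda$ and $\partial_{\vartheta_j}F=-\partial_{\vartheta_j}\Lambda/\partial_s\Lambda$, which are bounded. Differentiating again expresses $\partial_s\Lambda$ times any second partial derivative of $F$ as a sum of at most five bounded terms. Since $\partial_s\Lambda$ is bounded below, the lemma follows. \qed

\section{Some Standard Facts}\label{app:facts}
\begin{fact}[Gaussian inequalities {\cite[Chapter 2]{Pis}}]\label{fact:gauss}
Let $F$ be a Lipschitz function of a standard Gaussian vector. If $F$ is real valued, then $\Var F\le\E|\nabla F|^2$ and $\P(|F-\E F|>r)\le2e^{-r^2/(C\,\mathrm{Lip}(F)^2)}$. If $F$ takes values in $\R^N$, with $N\ge2$, then
\[
\E\|F-\E F\|_\infty^2\le C\log N\ \E\max_j|\nabla F_j|^2 .
\]
Here $C$ is universal. The last bound combines the Maurey--Pisier inequality $\E\|F-\E F\|_\infty^2\le\frac{\pi^2}4\E\|\nabla F(\omega)\omega'\|_\infty^2$ with the usual bound on the maximum of $N$ Gaussian variables.
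\end{fact}

\begin{fact}[Meyer's inequality {\cite[Section 1.5]{Nua}}]\label{fact:meyer}
For $1<p<\infty$ there is $C_p$, independent of the dimension, such that every Lipschitz vector field $u$ satisfies
\[
\|\dv u\|_{L^p}\le C_p\big(\|\,|u|\,\|_{L^p}+\|\,\|\nabla u\|_\fr\|_{L^p}\big).
\]
\end{fact}

\begin{fact}[Gaussian Wasserstein distance \cite{BJL,PS}]\label{fact:bures}
On a Euclidean space, the $2$-Wasserstein distance between $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$ is attained by a jointly Gaussian coupling. Its square is at most the trace norm of $\Sigma-\Sigma'$. Its square is also at most $\E|X-X'|^2$, for any random vectors with $\E XX^\UT=\Sigma$ and $\E X'X'^\UT=\Sigma'$.
\end{fact}

\begin{fact}[Haar matrices \cite{Mec}]\label{fact:haar}
We have $\P(|O_{ij}|>r)\le2e^{-mr^2/2}$. If $F$ is $L$-Lipschitz for the Frobenius norm, then $\P(F-\E F>r)\le e^{-mr^2/(CL^2)}$ under the uniform measure on either component of the orthogonal group. Here $m\ge3$ and $C$ is universal.
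\end{fact}

\begin{fact}[Types {\cite[Theorem 11.1.4]{CT}}]\label{fact:types}
Let $p$ be the empirical distribution of $k\le m$ elements of $\mathcal X$. Then $k$ independent samples from $p$ have empirical distribution exactly $p$ with probability at least $(m+1)^{-|\mathcal X|}$.
\end{fact}
\end{document}
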